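\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,d}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\title{A nearly sharp Cheeger inequality for convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the first Dirichlet eigenvalue and the Cheeger constant of a convex planar domain satisfy $\lambda\geq 1.35\,h^2$. Parini has conjectured that the best constant is $1.387\ldots$, the value for the square. We verify his conjecture for domains with a rotational symmetry of order at least five, but not in general. The proof uses a criterion that bounds $\lambda$ from below in terms of the areas and perimeters of the convex subsets of the domain. This criterion gives an inequality between $\lambda$ and the mixed area with an arbitrary convex body, which we apply to an inner parallel body.
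\end{abstract}

\section{Introduction}

This paper concerns the best constant in Cheeger's inequality for convex domains in the plane. We obtain a lower bound that is within $2.7\%$ of the conjectured value. It follows from a new inequality between the first Dirichlet eigenvalue and mixed areas (Theorem \ref{thm:mixed}), which also improves Makai's bound in terms of area and perimeter.

Our result falls short of the conjecture. We attach to the eigenfunction a family of convex sets and keep track only of their areas and perimeters. This loses nothing on a disk, but it loses a little on the square, which is the expected minimizer. We therefore obtain the conjectured constant only under a symmetry assumption.

The problem is as follows. Let $K\subset\R^2$ be a bounded, open, convex set. Write $|\cdot|$ for area and $P$ for perimeter, and set
\[
\lambda(K)=\inf_{0\neq v\in H^1_0(K)}\frac{\int_K|\nabla v|^2}{\int_K v^2},
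\qquad
h(K)=\inf_{E\subset K,\ |E|>0}\frac{P(E)}{|E|}.
\]
Cheeger's inequality \cite{Ch} states that $\lambda\geq h^2/4$, with no convexity assumption. For convex planar sets, Parini \cite{Pa} proved that $\pi^2/16\leq\lambda/h^2<\pi^2/4$, that the upper bound is sharp, and that the ratio has a minimizer. On the basis of numerical evidence he conjectured that the minimizer is the square, that is,
\begin{equation}\label{eq:conj}
\frac{\lambda(K)}{h(K)^2}\geq\frac{2\pi^2}{(2+\sqrt\pi)^2}=1.3870\ldots.
\end{equation}
The conjecture is delicate, since the equilateral triangle gives a value only about $0.1\%$ larger. The best published lower bound that we know of is due to Ftouhi \cite{Ft}. It equals $(\pi j/(2j+\pi))^2=0.902\ldots$, where $j$ is the first positive zero of the Bessel function $J_0$. These bounds come from combining classical estimates for $\lambda$ and $h$ in terms of area, perimeter and inradius.

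Our starting point is a device that Zhang \cite{Zh} introduced in his proof of the honeycomb conjecture for minimax spectral partitions. One follows the superlevel sets of the eigenfunction with fronts that move at speed at most one, and the energy identity becomes an inequality between the perimeters and the areas of the fronts. Proposition \ref{prop:energy} is a version of Zhang's inequality for convex domains, and we include a complete proof. We then derive from it the criterion in Theorem \ref{thm:criterion}, and carry out the resulting comparison for convex sets of every shape.

Section \ref{sec:statement} contains the precise statements. In Section \ref{sec:fronts} we construct the fronts and prove the criterion. In Section \ref{sec:mixed} we deduce the mixed area inequality. Section \ref{sec:cheeger} applies it to the Cheeger constant, assuming an inequality for a function of one variable. The Appendix reduces that inequality to a short table of values of Bessel functions.

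\section{Statement of the main results}\label{sec:statement}

Throughout, $K$ is a nonempty, bounded, open, convex subset of $\R^2$. A convex body is a compact convex set with nonempty interior.

\begin{thm}\label{thm:main}
For every $K$,
\[
\lambda(K)\geq 1.35\,h(K)^2 .
\]
If $K$ is invariant under a rotation of order $n\geq5$, then \eqref{eq:conj} holds with strict inequality.
\end{thm}

To state the inequality behind this theorem we need two functions of $s\in[0,1]$. Let
\[
\cP(s)=\arcsin s+s\sqrt{1-s^2},
\]
and define $\cD$ parametrically by
\begin{equation}\label{eq:D}
\cD(\sin\vartheta(r))=r+\vartheta(r),\qquad
\vartheta(r)=\arctan\frac{J_0(r)}{J_1(r)},\qquad 0\leq r\leq j,
\end{equation}
with $\vartheta(0)=\pi/2$. We will see in Lemma \ref{lem:disk} that $\cD$ decreases from $\cD(0)=j$ to $\cD(1)=\pi/2$.

\begin{defn}\label{defn:R}
For $\mu>0$, a \emph{$\mu$-barrier} is a polynomial $m$ with nonnegative coefficients such that $m(0)=0$ and
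\begin{equation}\label{eq:barrier}
m(s)\left(2\sqrt{1-s^2}+m'(s)\right)\leq\mu(\mu+2)\,s,\qquad 0\leq s\leq1 .
\end{equation}
For $0<w\leq1$, let $\cR(w)$ be the supremum of
\[
\min\{\cD(s),\ \cP(s)+m(s)\}
\]
over all $s\in[0,1]$, all $\mu>0$ with $(1+\mu)^2(1-w^2)\leq1$, and all $\mu$-barriers $m$.
\end{defn}

Taking $s=1$ shows that $\cR(w)\geq\pi/2$. We write $V$ for mixed area, normalized by $V(L,L)=|L|$, and for a convex body $L$ we set
\[
w(L)=\frac{\sqrt{4\pi|L|}}{P(L)}\in(0,1].
\]

\begin{thm}\label{thm:mixed}
For every $K$ and every convex body $L$,
\[
\sqrt{\lambda(K)}\;\frac{2V(\bar K,L)}{P(L)}\geq\cR(w(L)).
\]
\end{thm}

\begin{rem}
For $L=\bar K$ the left side is $2\sqrt{\lambda(K)}\,|K|/P(K)$, and Makai's inequality \cite{Ma} says that this is at least $\pi/2$. For the square it equals $\pi/\sqrt2=2.221\ldots$, while the barriers of the Appendix, with $r=1.4$, give $\cR(\sqrt\pi/2)>2.207$.
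\end{rem}

The main ingredient in Theorem \ref{thm:mixed} is the following criterion. For a nonempty compact convex set $F$, we use the normalized perimeter and area
\[
\rho(F)=\frac{P(F)}{2\pi},\qquad a(F)=\frac{|F|}{\pi}.
\]

\begin{defn}\label{defn:G}
A function $\beta:[0,\infty)\to[0,\pi/2]$ is \emph{admissible} if it is continuous, nonincreasing, and equal to $\pi/2$ on $[0,\pi/2]$. For such $\beta$, let $G_\beta(\rho)=\rho^2$ when $\rho\leq\pi/2$, and
\[
G_\beta(\rho)=\frac{\pi^2}{4}+\cos^2\beta(\rho)+2\int_{\pi/2}^{\rho}\cP(\sin\beta(\xi))\ud\xi
\qquad\text{when }\rho\geq\pi/2 .
\]
\end{defn}

\begin{thm}\label{thm:criterion}
Let $\beta$ be admissible. If $a(F)\leq G_\beta(\rho(F))$ for every convex body $F\subset\bar K$, then $\lambda(K)\geq1$.
\end{thm}

\section{Fronts and a lower bound for the eigenvalue}\label{sec:fronts}

In this section we prove Theorem \ref{thm:criterion}. Let $u\in C^\infty(K)\cap C(\bar K)$ be the first eigenfunction of $K$, with $u>0$ in $K$ and $\max u=1$. By the theorem of Brascamp and Lieb \cite{BL}, $u$ is log-concave. Hence the sets
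\[
E_t=\{x\in\bar K:u(x)\geq t\},\qquad 0\leq t<1,
\]
are convex bodies.

\begin{defn}\label{defn:front}
For $0<A<1$ and $0\leq t\leq A$, the \emph{front} $F(A,t)$ is the set of points $\gamma(t)$, where $\gamma:[t,A]\to\bar K$ is any path satisfying
\[
\gamma(\tau)\in E_\tau,\qquad
|\gamma(\tau)-\gamma(\tau')|\leq\left|\arcsin\frac{\tau}{A}-\arcsin\frac{\tau'}{A}\right|
\qquad\text{for all }\tau,\tau'\in[t,A].
\]
\end{defn}

These paths form a convex set, which is compact in the uniform topology. Thus $F(A,t)$ is a convex body with $E_A\subset F(A,t)\subset E_t$. It grows as $t$ decreases, since a path can be extended by a constant. We will also use the inclusions
\begin{equation}\label{eq:nested}
F(A',t)\subset F(A,t)\quad\text{for }t\leq A\leq A',
\qquad
F(A,0)\subset F(A,t)+\arcsin(t/A)\,\bar B,
\end{equation}
where $B$ is the unit disk. Both follow by restricting paths. For the first, note that the allowed speed $(A^2-\tau^2)^{-1/2}$ decreases with $A$.

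Define
\begin{equation}\label{eq:ell}
\ell=4\int_0^1A\int_0^{\pi/2}\rho\big(F(A,A\sin\sigma)\big)\ud\sigma\ud A .
\end{equation}
We estimate $\ell$ from both sides.

\begin{prop}\label{prop:energy}
We have
\[
\ell\leq\int_0^1 2A\,a(F(A,0))\ud A+\frac1\pi\int_K\left(|\nabla u|^2-u^2\right).
\]
\end{prop}

\begin{prop}\label{prop:perimeter}
For every admissible $\beta$,
\[
\ell\geq\int_0^1 2A\,G_\beta\big(\rho(F(A,0))\big)\ud A .
\]
\end{prop}

Under the hypothesis of Theorem \ref{thm:criterion}, the two propositions give $\int_K(|\nabla u|^2-u^2)\geq0$, which says that $\lambda(K)\geq1$. It remains to prove them.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Fix $A\in(0,1)$, and let $f=\arcsin\min\{u/A,1\}$. Define
\[
g(x)=\max\{\sigma\in[0,\pi/2]:x\in F(A,A\sin\sigma)\}\qquad\text{for }x\in F(A,0),
\]
and $g=0$ on the rest of $\bar K$. The maximum is attained by compactness of the paths. We have $0\leq g\leq f$, and $g=\pi/2$ on $E_A$.

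We claim that
\begin{equation}\label{eq:g}
g(y)\geq\min\{g(x),f(y)\}-|x-y|\qquad\text{for all }x,y\in\bar K .
\end{equation}
Let $\sigma$ be the minimum on the right. We may assume that $\sigma>|x-y|$. Then $x\in F(A,A\sin\sigma)$, and by convexity the segment from $x$ to $y$ lies in $E_{A\sin\sigma}$. Continue a path that reaches $x$ along this segment, at the largest speed allowed. This shows that $y\in F(A,A\sin(\sigma-|x-y|))$, and proves the claim.

By \eqref{eq:g}, $|g(x)-g(y)|\leq|x-y|+|f(x)-f(y)|$. So $g$ is continuous on $\bar K$ and locally Lipschitz in the open set $U=K\setminus E_A$. Moreover, \eqref{eq:g} shows that $g$ is locally $1$-Lipschitz in $\{g<f\}$. We have $\nabla g=\nabla f$ almost everywhere on $\{g=f\}\cap U$, and $\nabla g=0$ almost everywhere on $\{g=0\}\cap U$. Therefore
\[
|\nabla g|\leq 1_{F(A,0)}+(|\nabla f|-1)_+\qquad\text{almost everywhere in }U .
\]
For $0<\sigma<\pi/2$, the boundary of $F(A,A\sin\sigma)=\{g\geq\sigma\}$ is contained in $\{g=\sigma\}$, which is a subset of $U$. The coarea formula now gives
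\begin{equation}\label{eq:oneA}
2\int_0^{\pi/2}\rho\big(F(A,A\sin\sigma)\big)\ud\sigma
\leq a(F(A,0))-a(E_A)+\frac1\pi\int_{\{u<A\}}\left(\frac{|\nabla u|}{\sqrt{A^2-u^2}}-1\right)_+ .
\end{equation}
Multiply \eqref{eq:oneA} by $2A$ and integrate over $0<A<1$. The proposition follows from the identities
\[
\int_0^12A\,|E_A|\ud A=\int_Ku^2,
\qquad
\int_u^\infty2A\left(\frac{|\nabla u|}{\sqrt{A^2-u^2}}-1\right)_+\ud A=|\nabla u|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perimeter}]
By \eqref{eq:nested}, the function $\rho(F(A,0))$ is bounded and nonincreasing in $A$. It is therefore the almost everywhere limit of continuous, nonincreasing functions $\varrho$ on $[0,1]$ that vanish near $1$ and satisfy $0\leq\varrho(A)\leq\rho(F(A,0))$. Since $G_\beta$ is continuous, it suffices to prove that
\[
\ell\geq\int_0^12A\,G_\beta(\varrho(A))\ud A
\]
for each such $\varrho$.

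Perimeter is monotone on convex sets, and $\rho(F+\epsilon\bar B)=\rho(F)+\epsilon$. Hence \eqref{eq:nested} implies that
\begin{equation}\label{eq:lower}
\rho(F(A,t))\geq\varrho(A')-\arcsin(t/A')\qquad\text{for }t\leq A\leq A'<1 .
\end{equation}
We use $\beta$ to choose $A'$. Set $b(A)=\beta(\varrho(A))$ and $T(A)=A\sin b(A)$. Both functions are continuous and nondecreasing. Also $T(0)=0$, $T(A)=A$ near $1$, and $T$ is strictly increasing where it is positive.

Split the integral \eqref{eq:ell} into the part $\ell_1$ where $\sigma\leq b(A)$ and the part $\ell_2$ where $\sigma>b(A)$. In the first part we take $A'=A$ in \eqref{eq:lower} and obtain
\[
\ell_1\geq4\int_0^1A\int_0^{b(A)}(\varrho(A)-\sigma)_+\ud\sigma\ud A .
\]
In the second part we use the variables $A$ and $t=A\sin\sigma$. For $0<t<1$, let $A'$ be the solution of $T(A')=t$. The condition $\sigma>b(A)$ becomes $A<A'$, and
\[
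\arcsin(t/A')=b(A'),\qquad
\int_t^{A'}\frac{A\ud A}{\sqrt{A^2-t^2}}=A'\cos b(A').
\]
Using \eqref{eq:lower}, and then writing $A$ in place of $A'$, we find
\[
\ell_2\geq4\int_0^1(\varrho-b)A\cos b\ud T
=4\int_0^1A(\varrho-b)\sin b\cos b\ud A+4\int_0^1A^2(\varrho-b)\cos^2b\ud b .
\]
The Stieltjes integrals here and below are taken against continuous monotone functions. Let
\[
\Theta(\rho)=-\int_0^\rho(\xi-\beta(\xi))\cos^2\beta(\xi)\ud\beta(\xi).
\]
Since $\Theta(\varrho(1))=0$, an integration by parts shows that the last term in the bound for $\ell_2$ equals
\[
-4\int_0^1A^2\ud\big[\Theta(\varrho(A))\big]=8\int_0^1A\,\Theta(\varrho(A))\ud A .
\]
Adding the two parts gives $\ell\geq\int_0^12A\,\tilde G(\varrho(A))\ud A$, where, with $\beta=\beta(\rho)$,
\[
\tilde G(\rho)=2\int_0^{\beta}(\rho-\sigma)_+\ud\sigma+2(\rho-\beta)\sin\beta\cos\beta+4\Theta(\rho).
\]

It remains to identify $\tilde G$. For $\rho\leq\pi/2$ we have $\beta=\pi/2$, and so $\tilde G(\rho)=\rho^2$. For $\rho\geq\pi/2$,
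\begin{align*}
d\tilde G&=2(\beta+\sin\beta\cos\beta)\ud\rho
+\left[2(\rho-\beta)(1+\cos2\beta-2\cos^2\beta)-2\sin\beta\cos\beta\right]d\beta\\
&=2\cP(\sin\beta)\ud\rho+d(\cos^2\beta).
\end{align*}
Thus $\tilde G=G_\beta$.
\end{proof}

\section{An inequality for mixed areas}\label{sec:mixed}

To apply Theorem \ref{thm:criterion} we need an upper bound for the area of a convex subset of $\bar K$ with given perimeter, and an admissible function adapted to this bound. The next two statements supply them.

\begin{lem}\label{lem:profile}
Let $L$ be a convex body, and set $w=w(L)$ and $R=2V(\bar K,L)/P(L)$. Every convex body $F\subset\bar K$ satisfies
\[
(1-w^2)\left(\rho(F)^2-a(F)\right)\geq(\rho(F)-R)_+^2 .
\]
\end{lem}

\begin{prop}\label{prop:beta}
Let $m$ be a $\mu$-barrier, and let $R=\min\{\cD(s_0),\cP(s_0)+m(s_0)\}$ for some $s_0\in[0,1]$. Then there is an admissible $\beta$ such that
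\begin{equation}\label{eq:Gbound}
G_\beta(\rho)\geq\rho^2-(1+\mu)^2(\rho-R)_+^2\qquad\text{for all }\rho\geq0 .
\end{equation}
\end{prop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Choose $s_0$, $\mu$ and $m$ as in Definition \ref{defn:R}, with $w=w(L)$. Let $R$ and $\beta$ be as in Proposition \ref{prop:beta}; we may assume that $R>0$. The left side in the theorem is unchanged when $K$ is dilated, so we can arrange that $2V(\bar K,L)/P(L)=R$. Since $(1+\mu)^2(1-w^2)\leq1$, Lemma \ref{lem:profile} gives
\[
a(F)\leq\rho(F)^2-(1+\mu)^2(\rho(F)-R)_+^2\leq G_\beta(\rho(F))
\]
for every convex body $F\subset\bar K$. By Theorem \ref{thm:criterion}, $\lambda(K)\geq1$, so the left side is at least $R$. Now take the supremum over $s_0$, $\mu$ and $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Let $H_F$ and $H_L$ be the support functions, viewed as functions on the circle, and let $\langle\cdot\rangle$ denote the mean over the circle. We recall from \cite{Sc} that
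\[
\rho(F)=\langle H_F\rangle,\qquad V(F,L)=\pi\langle H_FH_L-H_F'H_L'\rangle,
\]
and that $V$ is monotone in each argument. By Wirtinger's inequality, the bilinear form
\begin{equation}\label{eq:E}
\cE(\phi,\psi)=\langle\phi\rangle\langle\psi\rangle-\langle\phi\psi-\phi'\psi'\rangle
\end{equation}
is positive semidefinite. We have
\[
\cE(H_F,H_F)=\rho(F)^2-a(F),\qquad\cE(H_L,H_L)=\rho(L)^2(1-w^2),
\]
and
\[
\cE(H_F,H_L)=\rho(F)\rho(L)-\pi^{-1}V(F,L)\geq\rho(L)(\rho(F)-R).
\]
The lemma is now the Cauchy--Schwarz inequality for $\cE$.
\end{proof}

For small $\rho$, the function $\beta$ in Proposition \ref{prop:beta} will come from the eigenfunction of the disk.

\begin{lem}\label{lem:disk}
Formula \eqref{eq:D} defines a continuous, concave function $\cD$ on $[0,1]$, which decreases strictly from $j$ to $\pi/2$. For $0<s<1$,
\begin{equation}\label{eq:Dode}
\cD'(s)=-\frac{s}{\cD(s)-\cP(s)} .
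\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:disk}]
The equations $J_0'=-J_1$ and $J_1'=J_0-J_1/r$ give
\[
\vartheta'=-1+\frac{\sin\vartheta\cos\vartheta}{r}.
\]
They also give
\[
\tfrac12r^2(J_0^2+J_1^2)-rJ_0J_1=\int_0^r\xi J_1(\xi)^2\ud\xi>0,
\]
so that $0<\sin\vartheta\cos\vartheta<r/2$ on $(0,j)$. Hence $-1<\vartheta'<-1/2$ there. It follows that $s=\sin\vartheta$ decreases from $1$ to $0$, while $r+\vartheta$ increases from $\pi/2$ to $j$.

Put $\delta=r-\sin\vartheta\cos\vartheta=\cD(s)-\cP(s)>0$. Then $(r+\vartheta)'=\sin\vartheta\cos\vartheta/r$ and $s'=-\delta\cos\vartheta/r$, which proves \eqref{eq:Dode}. Finally, $\delta'=1-\vartheta'\cos2\vartheta>0$. So $\delta$ is a decreasing function of $s$, and $\cD'=-s/\delta$ is decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:beta}]
Let $Q=\cP+m$ and $k=\mu(\mu+2)$. Since $\cP'=2\sqrt{1-s^2}$, the function $Q$ increases strictly from $Q(0)=0$ to $Q(1)\geq\pi/2$, and \eqref{eq:barrier} says that $mQ'\leq ks$. The graphs of $Q$ and $\cD$ meet at exactly one point, and their common value there is the maximum of $\min\{\cD,Q\}$. The right side of \eqref{eq:Gbound} increases with $R$, so we may assume that $R$ is this common value.

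Define $\beta=\arcsin s$, where $s=s(\rho)$ equals $1$ for $\rho\leq\pi/2$ and is otherwise determined by
\[
\cD(s)=\rho\quad\text{for }\pi/2\leq\rho\leq R,
\qquad
Q(s)=\big(R-k(\rho-R)\big)_+\quad\text{for }\rho\geq R .
\]
This function is admissible. The function $G_\beta$ is continuous, and away from finitely many points it satisfies
\[
\tfrac12G_\beta'=\cP(s)-s\,\frac{ds}{d\rho}\qquad\text{for }\rho>\pi/2 .
\]
On $(\pi/2,R)$, equation \eqref{eq:Dode} gives $\frac12G_\beta'=\cD(s)=\rho$. Thus $G_\beta(\rho)=\rho^2$ for $\rho\leq R$. On $(R,R+R/k)$,
\[
\tfrac12G_\beta'=\cP(s)+\frac{ks}{Q'(s)}\geq\cP(s)+m(s)=R-k(\rho-R).
\]
For larger $\rho$ we have $\frac12G_\beta'=0\geq R-k(\rho-R)$. Since
\[
R-k(\rho-R)=\rho-(1+\mu)^2(\rho-R),
\]
integration from $R$ gives \eqref{eq:Gbound}.
\end{proof}

\section{The lower bound in terms of the Cheeger constant}\label{sec:cheeger}

For $t>0$, let $K_t=\{x\in K:\operatorname{dist}(x,\partial K)\geq t\}$. We use the following description of the Cheeger constant.

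\begin{thm}[Kawohl and Lachand-Robert, \cite{KL}]\label{thm:KL}
The number $t=1/h(K)$ is the unique positive solution of $|K_t|=\pi t^2$.
\end{thm}

We also need explicit lower bounds for $\cR$, which are proved in the Appendix.

\begin{prop}\label{prop:numbers}
We have $\cR(w)\geq1.162\,(1+w)$ for $0<w\leq1$, and $\cR(w)\geq1.178\,(1+w)$ for $0.9299\leq w\leq1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=1/h(K)$ and $L=K_t$. By Theorem \ref{thm:KL}, $L$ is a convex body of area $\pi t^2$. So $w=w(L)$ equals $2\pi t/P(L)$.

Let $x\in\partial L$ be a point with a unique outer unit normal $\nu$. The disk $x+t\bar B$ lies in $\bar K$ and touches $\partial K$ at some point $x+t\nu'$. Then $\nu'$ is an outer normal to $K$ at that point, and
\[
H_L(\nu')+t\leq H_{\bar K}(\nu')=x\cdot\nu'+t .
\]
It follows that $\nu'=\nu$ and $H_{\bar K}(\nu)=H_L(\nu)+t$. This holds at almost every point of $\partial L$, so
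\[
2V(\bar K,L)=\int_{\partial L}H_{\bar K}(\nu)\ud\mathcal H^1=2|L|+tP(L)=t(1+w)P(L).
\]
Theorem \ref{thm:mixed} therefore yields
\begin{equation}\label{eq:final}
\frac{\lambda(K)}{h(K)^2}\geq\left(\frac{\cR(w)}{1+w}\right)^2 .
\end{equation}
Since $1.162^2>1.35$, the first assertion follows from Proposition \ref{prop:numbers}.

Now suppose that $K$ is invariant under the rotation through $2\pi/n$ about the origin, with $n\geq5$. Then so is $L$. The measure $H_L+H_L''$ is thus an average of the corresponding measures of centered regular $n$-gons with perimeter $P(L)$. Invariant functions have no Fourier modes of order $\pm1$, so $H_L$ is the same average of the support functions of these polygons. The quadratic form in \eqref{eq:E} is convex, and hence $1-w^2$ is at most its value for the regular $n$-gon. That is,
\[
w^2\geq\frac{\pi}{n\tan(\pi/n)}\geq\frac{\pi}{5\tan(\pi/5)}>0.9299^2 .
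\]
By \eqref{eq:final} and Proposition \ref{prop:numbers},
\[
\frac{\lambda(K)}{h(K)^2}\geq1.178^2>1.3876>\frac{2\pi^2}{(2+\sqrt\pi)^2}.\qedhere
\]
\end{proof}

\begin{rem}
Only perimeters enter \eqref{eq:lower}, although \eqref{eq:nested} gives the same inequality for the support functions in each direction. Keeping that information would allow $\beta$ to depend on the direction. We have not been able to use this freedom to close the gap in \eqref{eq:conj}.
\end{rem}

\section{Appendix}

Here we prove Proposition \ref{prop:numbers}. We first write down explicit barriers, and then use concavity to reduce the proposition to finitely many numerical inequalities. For $\mu>0$, set $\kappa=\mu/(4\mu+2)\in(0,1/4)$ and
\[
m_\mu(s)=\mu s+\kappa s^3,
\qquad
m_\mu^*(s)=\mu s+\kappa s^3+\frac{s^5}{28}+\frac{s^7}{75}.
\]

\begin{lem}\label{lem:barriers}
The polynomial $m_\mu$ is a $\mu$-barrier for every $\mu>0$, and $m^*_\mu$ is a $\mu$-barrier for $\mu\geq1/4$. The functions $\cP(s)+m_\mu(s)$ and $\cP(s)+m^*_\mu(s)$ are concave along every segment in $(0,\infty)\times[0,1]$ on which $\mu$ increases and $s$ decreases.
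\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:barriers}]
We use the bound $2\sqrt{1-s^2}\leq2-s^2-s^4/4-s^6/8$ and the identity $\kappa(\mu+2)=\mu(1-3\kappa)$. For $m_\mu$, the left side of \eqref{eq:barrier} is at most
\[
(\mu s+\kappa s^3)\left(\mu+2-(1-3\kappa)s^2\right)=\mu(\mu+2)s-\kappa(1-3\kappa)s^5 .
\]
For $m_\mu^*$ it is at most
\[
m_\mu^*(s)\left(\mu+2-(1-3\kappa)s^2-\frac{s^4}{14}-\frac{19s^6}{600}\right).
\]
In this product the coefficients of $s$, $s^3$, $s^5$ and $s^7$ are
\[
\mu(\mu+2),\qquad0,\qquad\frac{2-\mu}{28}-\kappa(1-3\kappa),\qquad\frac2{75}-\frac{1-\kappa}{28}-\frac{11\mu}{600},
\]
and the remaining nonzero coefficients are negative. When $\mu\geq1/4$ we have $1/12\leq\kappa<1/4$, so that $\kappa(1-3\kappa)\geq1/16\geq(2-\mu)/28$. The coefficient of $s^7$ is negative because $2/75<3/112$. This proves \eqref{eq:barrier} in both cases.

Let $Q(\mu,s)$ be either of the two sums. Since $\kappa$ is increasing and concave in $\mu$, we have $Q_{\mu s}\geq0$ and $Q_{\mu\mu}\leq0$. Also, for $0\leq s<1$,
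\[
Q_{ss}\leq-\frac{2s}{\sqrt{1-s^2}}+\frac32s+\frac57s^3+\frac{14}{25}s^5\leq0,
\]
because $2s/\sqrt{1-s^2}\geq2s+s^3+\frac34s^5$. So each term of the second derivative along the segment is nonpositive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:numbers}]
For $w\leq0.35$ it is enough that $\cR(w)\geq\pi/2>1.162\cdot1.35$. For the other values we use the table below.

In each row, $w$, $\mu$, $w_*$ and $r$ are exact, and
\[
s=\sin\vartheta(r)=J_0(r)\left(J_0(r)^2+J_1(r)^2\right)^{-1/2}
\]
is shown rounded. The next two columns contain lower bounds, and the last column contains an upper bound. We take $m=m_\mu$ in the first three rows and $m=m_\mu^*$ in all the others. The entries can be checked from six-place values of $J_0$ and $J_1$ \cite[Table 9.1]{AS}.
\[
\begin{array}{c|lll|ll|ccc}
c&w&\mu&w_*&r&s&\cD(s)&\cP(s)+m(s)&c(1+w)\\\hline
1.162&0.35&0.05&0.47&0&1&1.5707&1.6435&1.5687\\
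&0.52&0.156&0.6&0.4&0.9798&1.7694&1.7741&1.7663\\
&0.605&0.252&0.64&0.6&0.9540&1.8661&1.8654&1.8651\\
&0.686&0.365&0.72&0.8&0.9167&1.9597&1.9722&1.9592\\
&0.763&0.533&0.79&1.0&0.8669&2.0488&2.0494&2.0487\\
&0.834&0.781&0.86&1.2&0.8029&2.1321&2.1314&2.1312\\
&0.899&1.21&0.92&1.4&0.7228&2.2078&2.2571&2.2067\\
&1&2.7&&1.8&0.5047&2.3290&2.3558&2.3240\\\hline
1.178&0.9299&1.71&0.935&1.6&0.6243&2.2741&2.2802&2.2735\\
&0.975&2.65&0.975&1.8&0.5047&2.3290&2.3305&2.3266\\
&1&5&&2.0&0.3619&2.3702&2.5281&2.3560
\end{array}
\]
Each row satisfies
\begin{equation}\label{eq:row}
\min\{\cD(s),\ \cP(s)+m(s)\}\geq c(1+w).
\end{equation}

Now take two consecutive rows with the same $c$, and interpolate $(w,\mu,s)$ linearly between them. Use $m_\mu$ on the first two segments, and $m_\mu^*$ on the others, where $\mu\geq1/4$. Since $m_\mu^*\geq m_\mu$, inequality \eqref{eq:row} holds at both ends of each segment. By Lemmas \ref{lem:disk} and \ref{lem:barriers} its left side is concave along the segment, so \eqref{eq:row} holds throughout.

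It remains to check the constraint $(1+\mu)^2(1-w^2)\leq1$, which is automatic at $w=1$. The function $(1-w^2)^{-1/2}-1$ is convex on $[0,1)$, so it lies above its tangent line
\[
\frac{1}{\sqrt{1-w_*^2}}-1+\frac{w_*(w-w_*)}{(1-w_*^2)^{3/2}} .
\]
Take for $w_*$ the entry in the upper of the two rows. Direct evaluation shows that $\mu$ lies below this line at both ends of the segment, and hence along all of it. By Definition \ref{defn:R} and \eqref{eq:row}, $\cR(w)\geq c(1+w)$ on each segment.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

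\bibitem{Ch} J.~Cheeger, A lower bound for the smallest eigenvalue of the Laplacian, in \emph{Problems in Analysis}, Princeton University Press, 1970, 195--199.

\bibitem{Ft} I.~Ftouhi, On the Cheeger inequality for convex sets, \emph{J. Math. Anal. Appl.} 504 (2021), 125443.

\bibitem{KL} B.~Kawohl and T.~Lachand-Robert, Characterization of Cheeger sets for convex subsets of the plane, \emph{Pacific J. Math.} 225 (2006), 103--118.

\bibitem{Ma} E.~Makai, On the principal frequency of a membrane and the torsional rigidity of a beam, in \emph{Studies in Mathematical Analysis and Related Topics}, Stanford University Press, 1962, 227--231.

\bibitem{Pa} E.~Parini, Reverse Cheeger inequality for planar convex sets, \emph{J. Convex Anal.} 24 (2017), 107--122.

\bibitem{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Zh} Y.~Zhang, The honeycomb conjecture for minimax spectral partitions, arXiv:2612.25114, 2026.

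\end{thebibliography}

\end{document}
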